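\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\HTm}{\mathit{HT}^{-}}
\newcommand{\HTh}{\widehat{\mathit{HT}}}
\newcommand{\CTh}{\widehat{\mathit{CT}}}
\newcommand{\Ph}{\hat{P}}
\newcommand{\Pc}{\check{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
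\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\mir}{mir}

\begin{document}

\title[Stabilizations, Twisted Bands, and Mirrors]{Transverse Homology:
Stabilizations, Twisted Bands, and Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that after one stabilization, the degree-$0$ transverse homology
of a transverse knot depends only on its knot type and self-linking
number. In particular, it is not a complete invariant. Before
stabilization it is stronger than was known. It separates arbitrarily
many transverse knots with the same classical invariants, even in
two-bridge knot types where the Heegaard Floer invariant $\hat\theta$
vanishes. It also distinguishes infinitely many transverse knots of
invertible knot type from their transverse mirrors.
\end{abstract}

\maketitle

\section{Introduction and Results}

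Transverse homology was defined combinatorially by Ng \cite{Ng} and
geometrically by Ekholm, Etnyre, Ng, and Sullivan \cite{EENS}. It assigns
to a transverse knot $T$ in standard contact $\mathbb{R}^3$ a
differential graded algebra (DGA) over $R[U,V]$, where
$R=\Z[\lambda^{\pm1},\mu^{\pm1}]$. \emph{Throughout this paper we set
$V=1$}, which by \cite[Prop.~4.2]{Ng} is equivalent to inverting $V$.
Thus $\HTm_*(T)$ is an algebra over $R[U]$. Setting $U=0$ in the DGA
gives the hat complex $\CTh_*(T)$, with homology $\HTh_*(T)$.

The main theorems of \cite{Ng} say that the DGA is a transverse
invariant, and that it becomes a topological invariant when $U$ is
inverted and $\lambda$ is rescaled. Our first result is that for
stabilized knots, in degree $0$, there is no need to invert $U$. Here
stabilization means negative braid stabilization.

\begin{theorem}\label{thm:stab}
Let $T$ and $T'$ be stabilized transverse knots.
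\begin{enumerate}
\item The DGA $\CTh_*(T)$ is quasi-isomorphic to $R\langle c,e\rangle$,
where $|c|=1$, $|e|=2$, $\partial c=1+\mu$, and $\partial e=0$.
\item The algebra $\HTm_0(T)$ has no $U$-torsion. If $T$ and $T'$ have
the same oriented knot type and self-linking number, then
$\HTm_0(T)\cong\HTm_0(T')$ as $R[U]$-algebras.
\end{enumerate}
\end{theorem}

It was known that the double-hat complex of a stabilized knot is trivial,
and that its hat augmentations have $\mu=-1$
\cite[Prop.~4.1 and \S5.2]{Ng}.

Etnyre, LaFountain, and Tosun \cite{ELT} showed that the $(r,s)$-cable of
the positive trefoil, for $s/r\in[n,n+1)$, has $n-1$ transverse
representatives with $\slk=rs+r-s$ that remain distinct under fewer than
$r$ stabilizations. Taking $r=2$ gives the following.

\begin{corollary}
There are arbitrarily large sets of distinct transverse knots with the
same classical invariants, isomorphic $\HTm_0$, and quasi-isomorphic hat
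complexes.
\end{corollary}

In the other direction, computer calculations in \cite[Prop.~1.5]{Ng}
show that $\HTh_0$ distinguishes a pair of transverse knots in each of
ten knot types. Two problems are left open there: to obtain
nonsimplicity results for general families, and to decide whether
transverse homology can distinguish transverse mirrors. We solve both.

Let $K(k,\ell)$ be the two-bridge knot obtained from the closed $2$-braid
$\sigma_1\cdot\sigma_1^{2k}$ by replacing the first crossing with a
horizontal row of $2\ell+1$ positive crossings.

\begin{theorem}\label{thm:many}
For $k\neq0,-1$ and $\ell\geq2$, the knot $K(k,\ell)$ has
$\lfloor\ell/2\rfloor+1$ transverse representatives with $\slk=2k-1$
whose algebras $\HTm_0$ are pairwise nonisomorphic.
\end{theorem}

For $k=1$ these are twist knots, and the lower bound on the number of
representatives is due to Ozsv\'ath and Stipsicz \cite{OS}, who treat
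other two-bridge knots as well using knot Floer homology. For $k\leq-2$,
the group $\widehat{\mathit{HFK}}$ is zero in the bidegree of the
transverse invariant; see Remark~\ref{rem:hfk}. Upper bounds for the
number of Legendrian representatives of some double twist knots appear in
\cite{FV}.

By Etnyre, Ng, and V\'ertesi \cite[Thm.~1.2]{ENV}, the only transverse
twist knots not determined by their classical invariants are the
$\lceil n/2\rceil$ knots with $\slk=1$ in a certain type $K_{-2n}$ with
$2n+1$ crossings, $n\geq3$. These types are our $K(1,n-1)$, and
Theorem~\ref{thm:many} accounts for all the representatives.

\begin{corollary}
A transverse twist knot is determined by its knot type, its self-linking
number, and $\HTm_0$.
\end{corollary}

The transverse mirror $\mir(T)$ is obtained by reading a braid word for
$T$ backwards. It has the same classical invariants as $T$ exactly when
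the knot type is invertible.

\begin{theorem}\label{thm:mirror}
Infinitely many invertible knot types contain a transverse knot $T$ such
that $\HTh_0(T)\not\cong\HTh_0(\mir(T))$ as $R$-algebras.
\end{theorem}

Mirror pairs have previously been distinguished by braid foliations
\cite{BM} and by rectangular diagrams \cite{Dy}. Our proof detects the
order of the letters in quadratic relations, an idea used for Legendrian
mirrors in \cite{NgCLI}.

Theorems~\ref{thm:many} and~\ref{thm:mirror} hold a fortiori for the
invariant over $R[U,V]$. We do not know whether the topological
invariance in Theorem~\ref{thm:stab}(2) extends to higher degrees, so the
completeness of the full minus DGA is not settled here.

Section~\ref{sec:matrix} rewrites $\HTm_0$ as one matrix equation.
Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab}. In
Section~\ref{sec:bands} we compute the effect of a twisted band, and in
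Section~\ref{sec:app} we deduce Theorems~\ref{thm:many}
and~\ref{thm:mirror}. No computer calculations are used.

\section{A Matrix Form of the Invariant}\label{sec:matrix}

Let $S$ be a ring, possibly noncommutative; $\lambda,\mu,U$ are always
central. Let $\cC_n$ be the set of $n\times n$ matrices $C=P^{-1}N$ over
$S$, with $P$ lower and $N$ upper unitriangular. The factors are unique.
The \emph{cords} of $C$ are $a_{ij}=-P_{ij}$ for $i>j$ and
$a_{ij}=-N_{ij}$ for $i<j$. An upper left block of $C$ is again of this
form, with the same cords. The element of $\cC_2$ with $a_{12}=a$ and
$a_{21}=a'$ is
\[
C(a,a')=\begin{pmatrix}1&-a\\a'&1-a'a\end{pmatrix}.
\]

For $B\in B_n$, let $\Phi_B(C)$ and $\Phi^L_B(C)$ be the matrices
$\mathbf{\Phi}^R_B$ and $\mathbf{\Phi}^L_B$ of \cite{Ng}, evaluated at
the cords of $C$. For $\sigma=\sigma_i$, they differ from the identity
only in rows and columns $i,i+1$. With $a=a_{i,i+1}$ and $a'=a_{i+1,i}$,
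these blocks are
\[
\Phi_\sigma=\sm{-a}{1}{-1}{0},\quad
\Phi_{\sigma^{-1}}=\sm{0}{-1}{1}{-a'},\quad
\Phi^L_\sigma=\sm{-a'}{-1}{1}{0},\quad
\Phi^L_{\sigma^{-1}}=\sm{0}{1}{-1}{-a}.
\]
By \cite[Lemma~2.8]{Ng} and the chain rule, $B_n$ acts on $\cC_n$ on the
right, with
\begin{equation}\label{eq:action}
C\cdot B=\Phi_B(C)^{-1}C\,\Phi_B(C),\qquad
\Phi_{BB'}(C)=\Phi_B(C)\,\Phi_{B'}(C\cdot B).
\end{equation}
The factors of $C\cdot B$ are $\Phi^L_BP\Phi_B$ and $\Phi^L_BN\Phi_B$,
and $\sigma^{\pm1}$ exchanges $a$ and $a'$. This is a version of the
classical braid action on Stokes matrices.

Put $\Ph=P+\mu UN$, $\Pc=P+\mu N$, and
$\Lambda=\diag(\lambda\mu^{-w},1,\dots,1)$, where $w$ is the writhe of
$B$. By \cite[Def.~2.1]{Ng}, the $R[U]$-algebra $\HTm_0(B)$ is generated
by the cords, with relations
\begin{equation}\label{eq:rel}
\Pc=\Ph M,\qquad \Ph=L\Pc,\qquad\text{where }
M=\Phi_B\Lambda^{-1},\quad L=\Lambda\Phi^L_B.
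\end{equation}
The nontrivial entry of $\Lambda$ may be put on any strand
\cite[Prop.~3.1]{Ng}. An \emph{augmentation} is a homomorphism from this
algebra to $S$.

For a diagonal matrix $D$, let $D^B$ be the result of carrying its
entries along the strands of $B$.

\begin{lemma}\label{lem:slide}
Let $C,C'\in\cC_n$, and let $D$ be diagonal, not necessarily invertible,
with $CD=DC'$. Then $D\,\Phi_B(C')=\Phi_B(C)D^B$.
\end{lemma}

\begin{proof}
The matrix $NDN'^{-1}=PDP'^{-1}$ is both upper and lower triangular, so
it equals $D$. Thus $ND=DN'$ and $PD=DP'$, and the claim for
$B=\sigma_i^{\pm1}$ follows from the displayed blocks. The claim implies
$(C\cdot B)D^B=D^B(C'\cdot B)$, so we may induct on the length of $B$.
\end{proof}

Hence \eqref{eq:action} extends, with $\Phi_D=D$, to the semidirect
product of $B_n$ and the invertible diagonal matrices. We call its
elements \emph{decorated braids}. Define
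\[
f(C)=(1+\mu C)(1+\mu UC)^{-1},\qquad
\Gamma(X)=(X-1)(1-UX)^{-1}.
\]
If $U$ is nilpotent, or $S$ is $U$-adically complete, then $X=f(C)$ is
equivalent to $\mu C=\Gamma(X)$. A \emph{solution} of a decorated braid
$g$ is a matrix $C\in\cC_n$ with $\Phi_g(C)=f(C)$.

\begin{lemma}\label{lem:sol}
Suppose $\Ph$ is invertible, as it is when $U$ is nilpotent. Then
\eqref{eq:rel} holds if and only if $C$ is a solution of $B\Lambda^{-1}$,
and in that case $LPM=P$ and $LNM=N$. Also, $C\mapsto C\cdot h$ is a
bijection from the solutions of $g$ to those of $h^{-1}gh$.
\end{lemma}

\begin{proof}
The first relation in \eqref{eq:rel} says $M=f(C)$. It implies
$M^{-1}CM=C$, so $LPM=P$ and $LNM=N$ by uniqueness of the factors. Then
$L\Pc=L\Ph M=\Ph$. The last assertion follows from \eqref{eq:action},
since a solution of $g$ satisfies $C\cdot g=C$.
\end{proof}

\section{Stabilized Knots}\label{sec:stab}

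Fix $B\in B_n$ of writhe $w$ whose closure is a knot, and write
$D_\nu=\diag(\nu,1,\dots,1)$.

\subsection{A canonical augmentation}

The power series constructed next should be compared with the branch of
the augmentation variety associated to the conormal filling in
\cite{AENV}. We will not use that geometry.

\begin{lemma}\label{lem:unique}
The equation $\mu C=\Gamma(\Phi_B(C)D_\nu)$, for a central unit $\mu$ and
a matrix $C\in\cC_n$, has a solution $(\mu(\nu),C(\nu))$ over
$\Z[[\nu,U]]$. In any ring where $\nu$ and $U$ are central and nilpotent,
its specialization is the only solution.
\end{lemma}

\begin{proof}
Consider cyclic words whose letters are braid generators, their inverses,
and diagonal matrices with central entries. A solution of such a word
consists of $\mu$ and matrices $C_0,\dots,C_r=C_0$ in $\cC_n$, placed
between the letters, such that
\[
\mu C_i=\Gamma(M_{i+1}\cdots M_rM_1\cdots M_i).
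\]
Here $M_i$ is the $i$th letter if that is diagonal, and is its matrix
$\Phi(C_{i-1})$ otherwise. Note that $C_{i-1}M_i=M_iC_i$. The lemma
concerns the word $BD_\nu$. The following two moves induce bijections on
solutions.

First, we may replace $D\sigma$ by $\sigma D^\sigma$, for
$\sigma=\sigma_i^{\pm1}$. If $C_0,C_1,C_2$ surround these letters,
exchange $C_1=C_2\cdot\sigma^{-1}$ with $C_0\cdot\sigma$. By
Lemma~\ref{lem:slide}, applied to $\sigma$ in one direction and
$\sigma^{-1}$ in the other, the product of the two matrices $M_i$ is
unchanged.

Second, we may split a diagonal letter into two factors. The new
intermediate matrix is forced, so it suffices to show that
$\Gamma(XD)=\mu P^{-1}N$ implies $\Gamma(DX)\in\mu\,\cC_n$. Put
$Y=(1-U)(1-UXD)^{-1}X$, so that $\Gamma(XD)=YD-1$ and $\Gamma(DX)=DY-1$.
Split $PY=Y_-+Y_0+Y_+$ into its strictly lower, diagonal, and strictly
upper parts. From $PYD=P+\mu N$ we get $P=1+Y_-D$ and $Y_0D=1+\mu$. Hence
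\[
(1+DY_-)(DY-1)=DPY-1-DY_-=\mu+DY_+,
\]
which is the required factorization.

Now adjoin a central element $s$ with $s^n=\nu$. Since $B$ closes to a
knot, the moves let us distribute the $n$ factors of $D_\nu=D_s^n$ among
the $n$ strands. The equation becomes
\[
\mu C=\Gamma(s\,\Phi_B(C)).
\]
The matrix $\mu C$ determines $\mu$, which is its first entry. Thus two
solutions that agree modulo $s^m$ agree modulo $s^{m+1}$, and uniqueness
follows.

For existence, work over $\Z[[s,U]]$. Every matrix $G\equiv-1\pmod s$
factors as $P^{-1}\diag(m_1,\dots,m_n)N$. Define $\Phi_{\sigma^{\pm1}}(G)$
from $P$ and $N$ as before. Conjugation by $\Phi_{\sigma_i^{\pm1}}(G)$
exchanges $m_i,m_{i+1}$ and fixes the other $m_j$. Indeed, taking Schur
complements reduces this to $n=2$, where the first entry of the conjugate
is $m_2$ and the determinant is unchanged. Define $\Phi_B(G)$ by
\eqref{eq:action}, using a word for $B$. Then
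$G\mapsto\Gamma(s\,\Phi_B(G))$ is an $s$-adic contraction. Its fixed
point commutes with $\Phi_B(G)$, so the $m_i$ are invariant under an
$n$-cycle. They therefore have a common value $\mu$, and we have a
solution. Move it back to the word $BD_\nu$. By uniqueness it is
invariant under $s\mapsto e^{2\pi i/n}s$, so it is defined over
$\Z[[\nu,U]]$.
\end{proof}

Let $H_k$ be $\HTm_0$ of the $k$-fold stabilization of $B$, and write
$\lambda_k$ for its parameter $\lambda$. The proof of
\cite[Prop.~3.5]{Ng} identifies all the localizations $H_k[U^{-1}]$ with
one algebra $H^\infty$. The identification preserves the cords between
old strands, and $\lambda_k=U^k\lambda_0$.

We need some relations in $H_1$ from the same proof, where the new strand
is numbered $0$. Write $\rho=\lambda_1\mu^{1-w}$, $\xi=\phi_B(a_{10})$,
and $\eta=\phi_B(a_{01})$. For $1\leq i\leq n$ and $2\leq j\leq n$,
\begin{gather*}
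1+\mu U+\rho\xi=0,\qquad 1+\mu+\mu U\rho^{-1}\eta=0,\\
\mu Ua_{0i}=-\rho(\Phi^L_B\Pc)_{1i},\qquad
\rho a_{i0}=-(\Ph\Phi_B)_{i1},\qquad \Pc_{ij}=(\Ph\Phi_B)_{ij},\\
\mu a_{0i}=\Ph_{1i}+\eta(\Phi^L_B\Pc)_{1i},\qquad
a_{i0}=\Pc_{i1}+(\Ph\Phi_B)_{i1}\xi.
\end{gather*}
Without dividing by $U$, these give
\begin{equation}\label{eq:stab}
a_{0i}=-\Ph_{1i},\qquad a_{i0}=-\rho^{-1}(\Ph\Phi_B)_{i1},\qquad
\Pc=\Ph\Phi_BD_\nu,
\end{equation}
where $\nu=U\mu^w\lambda_1^{-1}$.

Put $x=\lambda_0^{-1}$ and solve $\nu=x\mu(\nu)^w$ in $\Z[[x,U]]$. By
Lemmas~\ref{lem:sol} and~\ref{lem:unique}, we obtain a homomorphism
\[
\eps\colon H^\infty\to\Z[[x,U]][(xU)^{-1}].
\]
For $k\geq1$, let $\eps_k\colon H^\infty\to\Z[\lambda_k^{\pm1}]((U))$ be
its composition with the injective substitution $x=U^k\lambda_k^{-1}$.

\begin{lemma}\label{lem:modU}
For $k\geq1$, the map $\eps_k$ sends $H_k$ into
$\Z[\lambda_k^{\pm1}][[U]]$, and induces an isomorphism
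$H_k/UH_k\cong\Z[\lambda_k^{\pm1}]$ under which $\mu=-1$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:stab} writes every cord as a polynomial in the cords
of $B$, $\mu^{\pm1}$, $U$, and the elements
$\lambda_j^{-1}=U^{k-j}\lambda_k^{-1}$, $j\leq k$. This gives the first
assertion. Apply \eqref{eq:stab} to the last stabilization, and
Lemma~\ref{lem:unique} to the ring $H_k/UH_k$, where $\nu=U=0$. There
$\mu=-1$ and all cords are integers. So this ring is a quotient of
$\Z[\lambda_k^{\pm1}]$, and $\eps_k$ provides the inverse map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

\begin{proof}[Proof of (1)]
In this proof $B$ denotes a stabilized braid for $T$, and $n$ its number
of strands. The hat DGA has $r=n(n-1)$ generators of degree $0$. It has
$r+2n^2$ generators of degree $1$, forming matrices
$\mathbf{B},\mathbf{C},\mathbf{D}$, and $2n^2$ of degree $2$, forming
$\mathbf{E},\mathbf{F}$. By \cite[Def.~2.2]{Ng},
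\[
\partial\mathbf{E}=\mathbf{B}_--\mathbf{C}-L\mathbf{D},\qquad
\partial\mathbf{F}=\mathbf{B}_-+\mu\mathbf{B}_+-\mathbf{D}-\mathbf{C}M,
\]
where $\mathbf{B}_-$ and $\mathbf{B}_+$ are the strictly lower and upper
parts of $\mathbf{B}$.

We first show that the homology linearized at any augmentation to a field
has dimension at most $1$ in degree $2$. The element
$\operatorname{tr}(X\mathbf{E}+Y\mathbf{F})$ is a linearized cycle when
$X=-MY$, $Y=-XL$, the matrix $Y$ is upper triangular, and $X+Y$ is lower
triangular. Since $M=1+\mu C$, we have $X+Y=-\mu P^{-1}NY$, so $D=NY$ is
diagonal. From $Y=MYL$ and $LNM=N$, it follows that $D$ commutes with
$L^{-1}=1+\mu NP^{-1}$. Hence $N^{-1}DN=P^{-1}DP$, and by triangularity
both sides equal $D$. Thus $D$ commutes with $C$, and so with
$\Phi_B=M\Lambda$. Lemma~\ref{lem:slide} gives $D=D^B$, so $D$ is scalar,
as required.

We now simplify the DGA, using moves that preserve linearized homology.
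Recall that dividing by a pair of generators $u,\partial u$ is a
quasi-isomorphism (cf.\ \cite{Ch}; filter by the total degree of the
other letters). By Lemma~\ref{lem:modU}, after translating the
degree-$0$ generators $x_1,\dots,x_r$ by integers, the ideal of
boundaries in degree $0$ is $(1+\mu,x_1,\dots,x_r)$. Stabilize the DGA
$r+1$ times in degrees $2$ and $1$. Add elements of the old DGA to the
new degree-$1$ generators $c_0,\dots,c_r$ so that $\partial c_0=1+\mu$
and $\partial c_i=x_i$. Cancel the pairs $(c_i,x_i)$.

No generators of degree $0$ remain. Subtracting multiples of $c_0$, we
make the other $q=r+2n^2$ generators $c'_j$ of degree $1$ into cycles.
Since $\partial^2=0$, the differentials of the $q+1$ generators of degree
$2$ are $R$-linear combinations of the $c'_j$. Using
$\partial(c_0c'_j)=(1+\mu)c'_j$, we may take their coefficients in
$\Z[\lambda^{\pm1}]$. By the preceding bound, the coefficient matrix has
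rank $q$ modulo every maximal ideal of $\Z[\lambda^{\pm1}]$. It is
therefore surjective. Its kernel is projective of rank one over a unique
factorization domain, hence free. Change basis and cancel $q$ more pairs.
What remains is $R\langle c,e\rangle$.
\end{proof}

\begin{proof}[Proof of (2)]
By (1), $\HTh_1(T)=0$. The long exact sequence for multiplication by $U$
shows that $\HTm_0(T)$ has no $U$-torsion.

Let $T$ and $T'$ be the first stabilizations of braids $B$ and $B'$, and
use primes for objects associated to $B'$. For $k\geq1$ we now have
$H_k\subset H^\infty$, and we claim that
\begin{equation}\label{eq:lattice}
H_k=\{h\in H^\infty:\ \eps_k(h)\in\Z[\lambda_k^{\pm1}][[U]]\}.
\end{equation}
Indeed, if $h$ lies in the right side and $U^mh\in H_k$ with $m\geq1$,
then $U^mh\in UH_k$ by Lemma~\ref{lem:modU}, so we can decrease $m$.

By Fuchs and Tabachnikov \cite{FT}, the $k$-fold stabilizations of $B$
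and $B'$ are transversely isotopic for some $k\geq1$. Ng's invariance
theorem gives an $R[U]$-algebra isomorphism $\psi\colon H_k\to H'_k$,
which extends to the localizations. By Lemma~\ref{lem:modU},
$H_k/U^mH_k$ is generated by $\lambda_k^{\pm1}$ and $U$ for every $m$.
Therefore $\eps'_k\psi=\eps_k$. The substitution defining $\eps_k$ is
injective, so $\eps'\psi=\eps$, and hence $\eps'_1\psi=\eps_1$. By
\eqref{eq:lattice}, $\psi$ carries $H_1$ onto $H'_1$.
\end{proof}

\section{Twisted Bands}\label{sec:bands}

From now on, $S$ is a local ring with commutative residue field, in which
$U$ is nilpotent and $1+\mu$ is a unit. We will replace certain braids on
$2+m$ strands, with the last $m$ strands closed off, by $2\times2$
matrices.

\subsection{Models}

Let $t\in B_{2+m}$. For $n\geq2$, place $t$ on strands $n-1,\dots,n+m$.
Let $\cS_n(t)$ be the set of $C\in\cC_{n+m}$ such that
$\Phi_t(C)^{-1}f(C)=E\oplus1_m$ for some $n\times n$ matrix $E$.

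\begin{definition}
A \emph{model} for $t$ consists of the following data, natural in $S$:
\begin{itemize}
\item a set $\cW$, each point of which carries two cords $a,a'\in S$ and
an invertible matrix $Z=\sm{\alpha}{\beta}{\gamma}{\delta}$;
\item for every $n$, a bijection from $\cS_n(t)$ to the set of pairs
consisting of $C_0\in\cC_n$ and a point of $\cW$ whose cords are the
cords $a_{n-1,n},a_{n,n-1}$ of $C_0$.
\end{itemize}
Writing $Z$ also for $1_{n-2}\oplus Z$, we require that $f(C_0)=ZE$, and
that the upper left blocks of $C$ and $C\cdot t$ be $C_0$ and
$Z^{-1}C_0Z$.
\end{definition}

Thus if $g$ is a decorated braid on the first $n$ strands, the solutions
of $tg$ correspond to the pairs satisfying
\begin{equation}\label{eq:reduced}
f(C_0)=Z\,\Phi_g(Z^{-1}C_0Z).
\end{equation}
The case $n=2$ of the definition shows that
$C(a,a')Z=Z\,C(\tilde a,\tilde a')$ for some $\tilde a,\tilde a'$.
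Comparing first columns gives
\begin{equation}\label{eq:adm}
\beta\tilde a'=-a\gamma,\qquad \delta\tilde a'=a'(\alpha-a\gamma).
\end{equation}

The braid $\sigma_1$ has the model $\cW=S^2$ with
$Z=\sm{-a}{1}{-1}{0}$. We build other models by two operations:
\[
t^*=\sigma_1t\sigma_1^{-1}\in B_{2+m},\qquad
t^+=t_{\mathrm{sh}}\,\sigma_2\sigma_1\sigma_2^{-1}\in B_{3+m},
\]
where $t_{\mathrm{sh}}$ is $t$ with all indices raised by one.

\begin{lemma}\label{lem:flip}
A model for $t$ gives a model for $t^*$ with the same points, with cords
$(a',a)$ and matrix $\sm{\delta-a'\beta}{-\gamma}{-\beta}{\alpha-a\gamma}$.
\end{lemma}

\begin{proof}
The map $C\mapsto C\cdot\sigma_{n-1}$ is a bijection
$\cS_n(t^*)\to\cS_n(t)$. The new matrix is
$\sm{-a'}{1}{-1}{0}Z\sm{0}{-1}{1}{-\tilde a'}$, which has the stated form
by \eqref{eq:adm}.
\end{proof}

For the second operation, call the cords of a point of the old model
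$z,z'$. Let $P_2,\Ph_2,\Pc_2$ belong to $C(z,z')$, and let $\tilde P_2$
belong to $Z^{-1}C(z,z')Z=C(\tilde z,\tilde z')$. Put
\[
Z^L=\tilde P_2Z^{-1}P_2^{-1},\qquad F=Z^L\Pc_2,\qquad G=\Ph_2Z.
\]
The first row of $F$ is the first row of $Z^{-1}(1+\mu C(z,z'))$.

\begin{lemma}\label{lem:plus}
A model for $t$ gives a model for $t^+$. Its points consist of an old
point and an element $c\in S$ with $F_{12}=-\mu Uc$. Its cords and matrix
are
\begin{gather*}
a=-\mu^{-1}(G_{21}F_{11}+z'),\qquad a'=G_{11}c-\mu z,\\
Z^+=\begin{pmatrix}
\mu^{-1}G_{22}-\omega(\delta+\gamma\tilde z)&-\omega\gamma\\
-\mu^{-1}\alpha u\alpha^{-1}\beta&\alpha u\end{pmatrix},
\end{gather*}
where $\omega=U(1+U\gamma c)^{-1}$ and $u=(1+Uc\gamma)^{-1}$. The element
$\alpha$ is a unit at every such point.
\end{lemma}

\begin{proof}
Using the model for $t$, replace $t_{\mathrm{sh}}$ by $Z$ and work on
$n+1$ strands. Let $\Phi$ and $\Phi^L$ be the resulting matrices for
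$t^+$, so that $\Phi^{-1}C\Phi$ has factors $\Phi^LP\Phi$ and
$\Phi^LN\Phi$. Let $e$ be the last basis vector. The last row of an upper
unitriangular matrix is $e^T$, so
\[
e^T\Phi^{-1}f(C)=e^T\Phi^LNf(C)=e^T\Phi^L\Pc\Ph^{-1}N.
\]
Consequently $\Phi^{-1}f(C)$ has the form $E\oplus1$ if and only if
\begin{equation}\label{eq:rowcol}
\Ph\Phi e=\Pc e,\qquad e^T\Phi^L\Pc=e^T\Ph.
\end{equation}

Number the last three strands $1,2,3$. Write $v=(a,b)=(a_{12},a_{13})$
and $v'=(a',b')^T=(a_{21},a_{31})^T$, and put
\[
h=vZe_1,\qquad c=e_1^TZ^Lv',\qquad y=vZe_2+h\tilde z.
\]
Multiplying the four factors gives, on these strands,
\[
\Phi=\begin{pmatrix}y&0&-1\\
\beta+\alpha\tilde z&\alpha&-\alpha c\\
\delta+\gamma\tilde z&\gamma&-\gamma c\end{pmatrix},\qquad
e^T\Phi^L=(-1,\,-he_1^TZ^L).
\]
The last three entries of each equation in \eqref{eq:rowcol} read
\begin{gather}
v'=Ge_1c+\Pc_2e_2,\qquad \mu v=he_1^TF+e_2^T\Ph_2,\label{eq:v}\\
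\mu b=1+\mu U-\mu Uhc,\qquad b'=1+\mu-hc.\label{eq:b}
\end{gather}
Substituting \eqref{eq:v} into the definitions of $c,h,y$ turns those
definitions into
\[
F_{12}=-\mu Uc,\qquad h=-G_{21},\qquad \mu y=G_{22}.
\]
These and \eqref{eq:v} imply \eqref{eq:b}. So the solutions on three
strands are exactly the stated points, with the stated cords.

The first row of $FZ$ is $(1+\mu,-\mu\tilde z)$. This says
\begin{equation}\label{eq:FZ}
F_{11}\alpha=1+\mu u^{-1},\qquad F_{11}\beta=-\mu(\tilde z-Uc\delta).
\end{equation}
In particular, $\alpha$ is a unit. In the residue field,
$G_{22}=\delta-z'\beta$, and $F_{12}=0$ becomes
$\mu zG_{22}=-(1+\mu)\beta$. If $G_{22}$ vanished there, so would $\beta$
and $\delta$; hence $G_{22}$ is a unit. So is $1-\Phi^L_{33}$, whose
residue is $\alpha G_{22}/\det Z$. The remaining entries of
\eqref{eq:rowcol} are linear equations for the cords between the last
strand and the first $n-2$ strands. Their coefficients are the units
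$\mu(1-U\Phi_{33})$ and $1-\Phi^L_{33}$, so they have a unique solution.

Finally, for a matrix $X$ in blocks of sizes $n$ and $1$, put
\[
X^\flat=X_{00}+UX_{01}(1-UX_{11})^{-1}X_{10}.
\]
The upper left block of $\Gamma(X)$ is $\Gamma(X^\flat)$. This follows
from block inversion when $U$ is a formal variable, and hence holds in
general. Apply it to $f(C)=\Phi(E\oplus1)$ and to
$f(\Phi^{-1}C\Phi)=(E\oplus1)\Phi$. The upper left blocks of $\mu C$ and
$\mu\Phi^{-1}C\Phi$ are then $\Gamma(\Phi^\flat E)$ and
$\Gamma(E\Phi^\flat)$. Moreover $\Phi^\flat=Z^+$: its lower left entry is
$\beta+\alpha u(\tilde z-Uc\delta)$, which simplifies by \eqref{eq:FZ},
and the other entries are immediate. Modulo $U$, this matrix is
triangular with unit diagonal entries, so it is invertible. All the
requirements for a model follow.
\end{proof}

\subsection{The bands $W_{ij}$}

Define braids $W_{ij}\in B_{i+j+2}$, of writhe $i+j+1$, by
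\[
W_{00}=\sigma_1,\qquad W_{i+1,0}=(W_{i0}^*)^+,\qquad
W_{i,j+1}=(W_{ij}^+)^*\quad(i\geq1).
\]
Let $\cW_{ij}$ be the model given by Lemmas~\ref{lem:flip}
and~\ref{lem:plus}.

We use Conway's theorem that a rational tangle is determined, up to
isotopy fixing its endpoints, by its fraction. Rational tangles are also
isotopic to their rotations by $\pi$ about each coordinate axis. See
\cite{KL} for both facts.

\begin{lemma}\label{lem:tangle}
Closing off the last $i+j$ strands of $W_{ij}$ gives a horizontal row of
$2(i+j)+1$ positive crossings.
\end{lemma}

\begin{proof}
Give $\sigma_1$ the fraction $1$, and suppose that $t$ yields the
rational tangle with integer fraction $m$. Then so does $t^*$. Write
$t^+=t_{\mathrm{sh}}\sigma_1^{-1}\sigma_2\sigma_1$. Closing the third
strand joins $t_{\mathrm{sh}}$ and $\sigma_2$ into a vertical twist with
fraction $-1/(m+1)$. The crossing $\sigma_1^{-1}$ is added to it
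horizontally, giving $-(m+2)/(m+1)$. Then $\sigma_1$ is added vertically,
giving $(1-\frac{m+1}{m+2})^{-1}=m+2$.
\end{proof}

The tangle depends only on $i+j$, but the model remembers $i$ and $j$.
Put $\kappa_m=(1+\mu)\mu^{-m-1}$.

\begin{proposition}\label{prop:band}
Let $i\geq1$ and $j\geq0$.
\begin{enumerate}
\item At every point of $\cW_{ij}$, the entries $\alpha,\delta$ are
units, $\beta$ is $U^i$ times a unit, and $\gamma$ is $U^j$ times a unit.
\item If $U=0$, then $(a',\alpha)$ identifies $\cW_{i0}$ with
$S\times S^\times$. Here $a=0$, $\gamma=-\mu^{-i}$, and
$\delta=\kappa_i\alpha^{-1}$.
\item If $U=0$ and $j\geq1$, then $(a,a',\alpha)$ identifies $\cW_{ij}$
with $S^2\times S^\times$, and $Z=\diag(\alpha,\kappa_{i+j}\alpha^{-1})$.
\item If $S=\CC[U]/(U^i)$, $\mu\in\CC$, and $j\geq i$, then
$(a,a',\delta)$ maps $\cW_{ij}$ onto $S^2\times S^\times$.
\end{enumerate}
\end{proposition}

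\begin{proof}
(1) Up to units, the operation $*$ exchanges $\beta$ and $\gamma$, and
$+$ replaces $(\beta,\gamma)$ by $(U\gamma,\beta)$. Since $Z$ is
invertible and $\beta$ is nilpotent, $\alpha$ and $\delta$ are units.

(2) Apply Lemma~\ref{lem:plus} to $\sigma_1^*=\sigma_1$. The first row of
$F$ is $(-\mu z',\,\mu z'z-1-\mu)$, and $G=\sm{-z}{1}{z'z-1}{-z'}$. The
equation is $z'z=(1+\mu)/\mu$, with $c$ free. We find
\[
a=0,\qquad a'=-zc-\mu z,\qquad Z^+=\sm{-z'/\mu}{0}{-1/\mu}{-z}.
\]
This is the case $i=1$. In general, applying $*$ to a point of $\cW_{i0}$
gives cords $(z,0)$, with $z$ arbitrary, and matrix
$\sm{\delta}{-\gamma}{0}{\alpha}$. The equation $F_{12}=0$ is
$\mu z=(1+\mu)\gamma\alpha^{-1}$. It determines $z$ and leaves $c$ free.
The new cords are $(0,\delta c-\mu z)$ and the new matrix is
$\sm{\alpha/\mu}{0}{\gamma/\mu}{\delta}$, which completes the induction.

(3) For the moment let $U$ be arbitrary, and consider a point with cords
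$z,z'$ and $\beta=0$. Then $z\gamma=0$ by \eqref{eq:adm}. The first row
of $F$ is $\alpha^{-1}(1+\mu,-\mu z)$, so the equation of
Lemma~\ref{lem:plus} is $z=U\alpha c$. It follows that $Uc\gamma=0$, and
$\tilde z=Uc\delta$ by \eqref{eq:FZ}. Substituting gives
$Z^+=\sm{\delta/\mu}{-U\gamma}{0}{\alpha}$. After applying $*$ as well,
the points over the given one are indexed by the elements $a=\alpha c$
with $Ua=z$. Their cords and matrix are
\begin{equation}\label{eq:step}
(a,\ z'-\theta\gamma\alpha^{-1}),\qquad
\begin{pmatrix}\alpha&0\\U\gamma&\delta/\mu\end{pmatrix},\qquad
\text{where }\theta=\frac{(1+\mu)(1+\mu U)}{\mu}.
\end{equation}
For $U=0$, this and (2) prove (3) by induction on $j$.

(4) On $\cW_{i0}$ we now have $\beta=0$, and hence $a=0$ by (1) and
\eqref{eq:adm}. Apply \eqref{eq:step} $j$ times. Since $U^j=0$, the first
cord of the resulting point is arbitrary. Its second cord and its last
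matrix entry are given by the map
\[
\cW_{i0}\to S\times S^\times,\qquad
\bigl(a'-\theta(1+U+\dots+U^{j-1})\gamma\alpha^{-1},\ \mu^{-j}\delta\bigr).
\]
Now $\cW_{i0}$ is the set of $S$-points of a scheme obtained from the
affine plane by adding one variable and one equation, $i$ times. By (2),
the special fiber at each stage is a smooth surface, so the scheme is
smooth over $S$. Again by (2), the displayed map is an isomorphism on
special fibers. It is therefore an isomorphism.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Two-bridge knots}

Let $T_{ij}$ be the closure of $W_{ij}\sigma_1^{2k}$. It has $\slk=2k-1$,
and its knot type is $K(k,i+j)$ by Lemma~\ref{lem:tangle}. We distinguish
these knots by asking to what order in $U$ their hat augmentations lift.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $S=\CC[U]/(U^m)$, with $\mu\in\CC$ fixed and $\lambda\in S^\times$
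allowed to vary. On $\cC_2$ we have $\Phi_{\sigma_1^2}(C)=-C^{-1}$. By
Lemma~\ref{lem:sol} and \eqref{eq:reduced}, an augmentation of $T_{ij}$
is a value of $\lambda$ and a point of $\cW_{ij}$ such that
\begin{equation}\label{eq:box}
Z\Lambda^{-1}=(-C)^kf(C)=p(y)+g(y)C,
\end{equation}
where $C=C(a,a')$ and $y=aa'$. The polynomials $p,g\in S[y]$ are obtained
from $C+C^{-1}=2-y$.

Define polynomials $[k]$ by $[0]=0$, $[1]=1$, and
$[k+1]+[k-1]=(y-2)[k]$. Then $(-C)^k=-[k]C-[k-1]$, so at $U=0$ we have
$g=\mu[k+1]-[k]$. These two polynomials are coprime, and their ratio is
nonconstant since $k\neq0,-1$. Fix a generic $\mu$, so that at $U=0$ the
polynomial $g$ has a simple root and $g(0)\neq0$. Call an augmentation to
$\CC$ with $U=0$ and this value of $\mu$ a \emph{point} of $T_{ij}$. We
make three claims.

\emph{The knot $T_{\ell0}$ has at most one point.} By
Proposition~\ref{prop:band}(2), $a=0$, so $y=0$. The diagonal entries of
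\eqref{eq:box} determine $\delta$, $\alpha$, and $\lambda$. The lower
left entry then determines $a'$, since $g(0)\neq0$.

\emph{If $1\leq i<j$, at most one point of $T_{ij}$ lifts to
$\CC[U]/(U^{i+1})$.} Over this ring, $\gamma=0$ and $\beta$ is $U^i$
times a unit. By \eqref{eq:adm}, $U^ia'=0$. The underlying point
therefore has $a'=0$ and $y=0$. The upper right entry of \eqref{eq:box}
gives $a=0$, and the diagonal entries determine the rest.

\emph{If $1\leq i\leq j$, infinitely many points of $T_{ij}$ lift to
$S=\CC[U]/(U^i)$.} By Hensel's lemma, $g$ has a root $y\in S$. Choose any
$a\in\CC^\times$ and put $a'=y/a$. The right side of \eqref{eq:box} is
the scalar $p(y)$. It is a unit, because $1+\mu C$ is nonzero modulo $U$.
By Proposition~\ref{prop:band}(4), some point of $\cW_{ij}$ has cords
$a,a'$ and $\delta=p(y)$. Its matrix is diagonal, so \eqref{eq:box} holds
for a suitable $\lambda$.

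The number of points that lift to a given order is an invariant of the
$R[U]$-algebra $\HTm_0$. Hence the algebras of $T_{\ell0}$ and of
$T_{i,\ell-i}$, $1\leq i\leq\ell/2$, are pairwise nonisomorphic.
\end{proof}

\begin{example}
The knot $K(1,2)$ is $m(7_2)$. Equation \eqref{eq:box} also holds over
$\Z/3$ with $U=0$ and $\mu=1$, where $g=y$ and $p=1$. Thus $T_{20}$ has
no augmentations. The augmentations of $T_{11}$ are the five solutions of
$aa'=0$, all with $\lambda=2$. This recovers the numbers $0$ and $5$
found by computer in \cite[\S5.2]{Ng}.
\end{example}

\begin{remark}\label{rem:hfk}
Let $k\leq-2$. Seifert's algorithm on the defining diagram of $K(k,\ell)$
gives a tridiagonal symmetrized Seifert matrix of size $2|k|$, with
diagonal $\pm(2,\dots,2,-2\ell)$ and adjacent entries $\pm1$. So the
signature has absolute value $2|k|-2$. Since the knot is alternating,
$\widehat{\mathit{HFK}}$ is supported where the Maslov and Alexander
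gradings differ by $\pm(|k|-1)$ \cite{OSz}. The invariant $\hat\theta$ of
\cite{OST} has bidegree $(\slk+1,\frac{\slk+1}{2})=(2k,k)$, so it lies in
a zero group.
\end{remark}

\subsection{Transverse mirrors}

Fix a prime $p$ and distinct integers $k_1,k_2,k_3$, all congruent modulo
$p$ to some $k\not\equiv0,-1$. For example, take $p=3$ and $(1,4,7)$.
Number seven strands $-1,0,\dots,5$. Let $W$ be $W_{11}$ placed on
strands $2,\dots,5$, and let $\overline W$ be its image under
$\sigma_i\mapsto\sigma_{3-i}$. Let $T$ be the closure of
\[
B=\overline W\,\sigma_1^{2k_1}\,W\,\sigma_2^{2k_2+1}\,
\sigma_1^{2k_3}\,\sigma_2^{-1}.
\]

\begin{lemma}\label{lem:inv}
The closure of $B$ is an invertible knot.
\end{lemma}

\begin{proof}
Close off all strands but $1,2,3$. By Lemma~\ref{lem:tangle}, we obtain
$t_1t_2t_3\sigma_2^{-1}$, where $t_1,t_2,t_3$ are the rational tangles
given by $\overline W\sigma_1^{2k_1}$, $W\sigma_2^{2k_2+1}$, and
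$\sigma_1^{2k_3}$. Of these, only $t_1$ exchanges its strands, so the
closure is a knot. Turning the diagram upside down shows that the reverse
knot is the closure of $\sigma_2^{-1}t_3t_2t_1$, or equivalently of
$t_1\sigma_2^{-1}t_3t_2$. The third strand meets only $t_2$ and
$\sigma_2^{-1}$, and a flype exchanges these two tangles.
\end{proof}

Set $U=0$, and define decorated pure $3$-braids
\[
x_1=\sigma_1^2\diag(-1,-1,1),\qquad x_2=\sigma_2^2\diag(1,-1,-1),\qquad
x_3=\sigma_2x_1\sigma_2^{-1}.
\]
Put $x=x_1^{k_1}x_2^{k_2}x_3^{k_3}$, and let $w$ be the writhe of $B$.

\begin{lemma}\label{lem:three}
Augmentations $\HTh_0(T)\to S$ correspond, naturally in $S$, to pairs
consisting of $C\in\cC_3$ and an invertible $D=\diag(d_1,d_2,d_3)$ with
\begin{equation}\label{eq:three}
\Phi_x(C)D=1+\mu C,\qquad d_1d_2d_3=\kappa_2^2\mu^w\lambda^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put the nontrivial entry of $\Lambda$ on strand $2$. By
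Lemma~\ref{lem:sol}, we may conjugate decorated braids freely. By
\eqref{eq:reduced} and Proposition~\ref{prop:band}(3), we may delete
strands $4,5$ and replace $W$ by $\diag(1,\alpha,\kappa_2\alpha^{-1})$ on
strands $1,2,3$, with $\alpha$ an arbitrary unit. After conjugating by
the half twist on the remaining five strands, we treat $\overline W$ in
the same way. Conjugating back by the half twist on three strands, we
find that it has become $\diag(\kappa_2\bar\alpha^{-1},\bar\alpha,1)$ for
another arbitrary unit $\bar\alpha$. Diagonal matrices commute with pure
braids in the semidirect product. We may therefore collect these two
matrices, $\Lambda^{-1}$, and the signs into $D$.
\end{proof}

We expand \eqref{eq:three} about $C=1$, using the off-diagonal entries
$c_{ij}$ of $C$ as noncommuting coordinates. With $E_{ij}$ the matrix
units, put
\[
Y_1=c_{12}E_{12}+c_{21}E_{21},\quad
Y_2=c_{23}E_{23}+c_{32}E_{32},\quad
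Y_3=c_{31}E_{31}+c_{13}E_{13}.
\]
Ignore cubic terms, and quadratic terms on the diagonal. The cords are
$a_{12}=-c_{12}$, $a_{13}=-c_{13}$, $a_{21}=c_{21}$, and
\[
a_{23}=-c_{23}+c_{21}c_{13},\quad a_{32}=c_{32}-c_{31}c_{12},\quad
a_{31}=c_{31}-c_{32}c_{21}.
\]
From $\Phi_{\sigma^2}=-C(a,a')^{-1}$ and \eqref{eq:action}, we get
\begin{align*}
\Phi_{x_1^m}&=1-mY_1,\\
\Phi_{x_2^m}&=1-m(Y_2-Y_1Y_3-Y_3Y_1),\\
\Phi_{x_3^m}&=1-m(Y_3+Y_1Y_3-Y_1Y_2-Y_2Y_3).
\end{align*}
In the product formula for $\Phi_x$, we must replace $Y_2$ by
$Y_2+k_1[Y_1,Y_3]$ in the second factor, and $Y_3$ by
$Y_3+(k_1-k_2)[Y_1,Y_2]$ in the third. The result is
$\Phi_x=1-\sum k_iY_i+Q$, where
\begin{align*}
Q={}&(k_1k_2-k_1k_3+k_2k_3+k_3)Y_1Y_2+k_3(k_2+1)Y_2Y_3
+k_2(k_1+1)Y_3Y_1\\
&+k_3(k_1-k_2)Y_2Y_1+(k_1-1)(k_3-k_2)Y_1Y_3.
\end{align*}
In particular,
\begin{equation}\label{eq:Q}
Q\equiv k(k+1)(Y_1Y_2+Y_2Y_3+Y_3Y_1)\pmod p.
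\end{equation}
The cyclic order in \eqref{eq:Q} will distinguish $T$ from its mirror.

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
By \cite[Prop.~4.6]{Ng}, $\HTh_0(\mir(T))$ is the opposite algebra of
$\HTh_0(T)$. Suppose, then, that $\HTh_0(T)$ has an $R$-linear
anti-automorphism $\psi$.

Let $g_i=k_i+(k_i+1)\mu$. Let $\cO$ be the localization of $\Z[\mu]$ at
the maximal ideal $(p,g_1)$. Then $\mu$ and $1+\mu$ are units in $\cO$,
and $g_1,g_2,g_3$ are pairwise nonassociate primes. Put
$H=\HTh_0(T)\otimes_{\Z[\mu^{\pm1}]}\cO$. The solution $C=1$, $D=1+\mu$
of \eqref{eq:three} defines a homomorphism $\eps\colon H\to\cO$. Let
$\fa$ be its kernel.

The ring $H/\fa^3$ is local, as is the corresponding quotient of the
algebra presented by \eqref{eq:three}. By Lemma~\ref{lem:three}, the two
are isomorphic. In this quotient, the diagonal entries of
\eqref{eq:three} and its second equation express $d_i$ and $\lambda$ as
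constants plus quadratic terms, which are automatically central. Thus
$H/\fa^3$ is the free $\cO$-algebra on the $c_{ij}$, modulo cubic terms
and the off-diagonal entries of
\begin{equation}\label{eq:quad}
g_1Y_1+g_2Y_2+g_3Y_3-(1+\mu)Q.
\end{equation}

We claim that $\eps\psi=\eps$. Consider augmentations to
$\mathbb{Q}(\mu)$ and their first-order deformations, with $\mu$ fixed
and $\lambda$ arbitrary. By \eqref{eq:quad}, $\eps$ has no nontrivial
deformation. Every other augmentation has $C$ nondiagonal, and so has a
nontrivial deformation given by conjugating $C$ by a diagonal matrix.
Since $\psi$ permutes augmentations to commutative rings, the claim
follows.

Hence $\psi$ acts on
\[
\fa/\fa^2=(\cO/g_1)^2\oplus(\cO/g_2)^2\oplus(\cO/g_3)^2.
\]
It preserves each summand, because the $i$th one is the submodule killed
by $g_i$. Now tensor over $\cO$ with the residue field $\mathbb{F}_p$,
and let $\mathfrak{m}$ be the image of $\fa$ in $H\otimes\mathbb{F}_p$.
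Then $\mathfrak{m}/\mathfrak{m}^2=V_1\oplus V_2\oplus V_3$, where $V_i$
is spanned by the entries of $Y_i$ and is preserved by $\psi$. By
\eqref{eq:Q} and \eqref{eq:quad}, the kernel of the multiplication map
\[
\mathfrak{m}/\mathfrak{m}^2\otimes\mathfrak{m}/\mathfrak{m}^2\to
\mathfrak{m}^2/\mathfrak{m}^3
\]
is spanned by $c_{12}\otimes c_{23}$, $c_{23}\otimes c_{31}$, and
$c_{31}\otimes c_{12}$. So multiplication is injective on
$V_2\otimes V_1$ but not on $V_1\otimes V_2$. This contradicts the
existence of $\psi$.

By Lemma~\ref{lem:inv}, the knot type of $T$ is invertible. Finally,
$\slk(T)\to\infty$ as $k_1+k_2+k_3\to\infty$. By Bennequin's inequality,
infinitely many knot types occur.
\end{proof}

\begin{thebibliography}{AENV}

\bibitem[AENV]{AENV} M.~Aganagic, T.~Ekholm, L.~Ng, and C.~Vafa,
\emph{Topological strings, D-model, and knot contact homology},
arXiv:1304.5778.

\bibitem[BM]{BM} J.~Birman and W.~Menasco, \emph{Stabilization in the
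braid groups II: Transversal simplicity of knots}, arXiv:math/0310280.

\bibitem[Ch]{Ch} Yu.~Chekanov, \emph{Differential algebra of Legendrian
links}, Invent. Math. 150 (2002), 441--483.

\bibitem[Dy]{Dy} I.~Dynnikov, \emph{Transverse-Legendrian links},
arXiv:1911.11806.

\bibitem[EENS]{EENS} T.~Ekholm, J.~Etnyre, L.~Ng, and M.~Sullivan,
\emph{Filtrations on the knot contact homology of transverse knots},
arXiv:1010.0450.

\bibitem[ELT]{ELT} J.~Etnyre, D.~LaFountain, and B.~Tosun,
\emph{Legendrian and transverse cables of positive torus knots},
arXiv:1104.0550.

\bibitem[ENV]{ENV} J.~Etnyre, L.~Ng, and V.~V\'ertesi, \emph{Legendrian
and transverse twist knots}, arXiv:1002.2400.

\bibitem[FT]{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of
Legendrian and transverse knots in the standard contact space}, Topology
36 (1997), 1025--1053.

\bibitem[FV]{FV} V.~F\"oldv\'ari and V.~V\'ertesi, \emph{Bounds on
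Legendrian double twist knots}, arXiv:2610.10747.

\bibitem[KL]{KL} L.~Kauffman and S.~Lambropoulou, \emph{On the
classification of rational tangles}, Adv. in Appl. Math. 33 (2004),
199--237.

\bibitem[Ng1]{NgCLI} L.~Ng, \emph{Computable Legendrian invariants},
Topology 42 (2003), 55--82.

\bibitem[Ng2]{Ng} L.~Ng, \emph{Combinatorial knot contact homology and
transverse knots}, arXiv:1010.0451.

\bibitem[OS]{OS} P.~Ozsv\'ath and A.~Stipsicz, \emph{Contact surgeries
and the transverse invariant in knot Floer homology}, arXiv:0803.1252.

\bibitem[OSz]{OSz} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer
homology and alternating knots}, Geom. Topol. 7 (2003), 225--254.

\bibitem[OST]{OST} P.~Ozsv\'ath, Z.~Szab\'o, and D.~Thurston,
\emph{Legendrian knots, transverse knots and combinatorial Floer
homology}, Geom. Topol. 12 (2008), 941--980.

\end{thebibliography}

\end{document}
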